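\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\title{On fixed points of spectra for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tE}{\widetilde{E}}
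\newcommand{\uH}{H\underline{\F}_p}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $X$ a bounded below $G$-spectrum. We give
a necessary and sufficient condition for the maps from completed fixed
points to homotopy fixed points of $X$ to be equivalences, or
equivalences in a given range of degrees with given coefficients. The
condition involves only elementary abelian subquotients of $G$. This
extends a theorem of B\"okstedt, Bruner, Lun{\o}e-Nielsen and Rognes
from cyclic $p$-groups to all finite groups and all families of
subgroups, with no finite type hypothesis and no loss of range. Neither
the subquotients of higher rank nor the lower bound can be omitted. We
then determine the families for which the completion theorem holds for
all bounded below norms $N_H^G X$, and prove the Segal conjecture for
all bounded below homologically pure $G$-spectra. These include the
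norms of Real bordism to arbitrary finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group. The Segal conjecture is said to hold for
a genuine $G$-spectrum $X$ if $\Gamma_G \colon X^G \to X^{hG}$ is a
$p$-adic equivalence. For the sphere spectrum this is due to Lin
\cite{Li80} and Gunawardena \cite{Gu80} when $G = C_p$, to Ravenel
\cite{Ra84} when $G$ is cyclic, to Adams, Gunawardena and Miller
\cite{AGM85} when $G$ is elementary abelian, and to Carlsson \cite{Ca84}
in general. B\"okstedt, Bruner, Lun{\o}e-Nielsen and Rognes
\cite[Thms.~2.4, 2.5]{BBLR14}, extending work of Ravenel and Tsalidis
\cite{Ts98}, carried out the passage from $C_p$ to $C_{p^n}$ for any $X$
whose geometric fixed points are bounded below and of finite type
mod~$p$. Their theorem also applies when the comparison maps are
equivalences only in high degrees. Nikolaus and Scholze
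\cite[\S II.4]{NS18} removed the finite type hypothesis by means of the
Tate orbit lemma.

For non-cyclic groups, recent work has concerned particular classes of
$G$-spectra. Bergsaker and Rognes \cite{BR23} proved the Segal
conjecture for the smash powers $N_1^G B$ of a bounded below spectrum
$B$ of finite type. Nikolaus \cite{Ni26b} proved it for all bounded
below $B$, and reports independent proofs by Subramanian and by Yang.
Subramanian \cite{Su26} treated a class of infinite spectra with trivial
action.

\medskip

Here we extend the reduction theorem itself to all finite groups. The
main results are Theorem~\ref{thm-p}, for $p$-groups, and
Theorem~\ref{thm-fam}, for arbitrary finite groups and families. They
show that the failure of the Segal conjecture at a subgroup $L$ is
measured, $p$-adically, on the largest elementary abelian $p$-quotient
of $L$. The resulting conditions are necessary as well as sufficient,
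and the range of degrees is unchanged. Proposition~\ref{prop-sharp}
shows that a further reduction to subquotients of order $p$ is
impossible, and that the theorem fails for unbounded spectra.

\medskip

We apply the reduction to three kinds of spectra.
Theorem~\ref{thm-norm} settles the completion problem for the class of
Hill--Hopkins--Ravenel norms $N_H^G X$ of bounded below $H$-spectra. The
case $H = 1$ contains the theorems of Carlsson, Bergsaker--Rognes and
Nikolaus. The only case of the Segal conjecture used in its proof is
that of $N_1^{C_p} B$, which has a short proof \cite{Ni26a}. We thus
obtain those theorems independently of \cite{AGM85} and \cite{BR23};
compare the problem raised in \cite[\S1]{Ni26b}. Theorem~\ref{thm-pure}
proves the Segal conjecture under a hypothesis on Bredon homology, and
extends Carrick's theorem \cite{Cr22} on norms of Real bordism from
cyclic $2$-groups to all finite groups. Theorem~\ref{thm-cyc} extends
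Tsalidis' theorem to tori and to $O(2)$.

Several ideas are borrowed. The obstruction spectrum $\Psi^G$ and the
use of a nilpotent Euler class come from \cite{Ca84} and \cite{CMP87},
and the passage to general finite groups follows the pattern of
\cite{MM82} and \cite{AHJM88}. The exactness and Postnikov arguments are
those of \cite{NS18}, as also used in \cite{Ni26b} and \cite{Su26}. Our
wreath product argument is a topological counterpart of the Galois
descent of Priddy and Wilkerson \cite{PW85}. Lemma~\ref{lem-rigid} is
modelled on the theorem of Franz and Puppe \cite{FP06} about conjugation
spaces. Finally, \cite[\S1]{Ni26b} mentions unpublished work of Yuan
using a relative form of the Segal conjecture. We have not seen it, and
it may overlap with Theorem~\ref{thm-norm}.

\section{Statement of results}

Groups are finite unless otherwise stated, and $G$-spectra are genuine
\cite{LMS86}. For $K \lhd L \le G$ we regard the geometric fixed points
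$\Phi^K X$ as an $L/K$-spectrum. A spectrum is $c$-connective if its
homotopy vanishes below degree $c$. By isotropy separation, all the
spectra $X^K$ are $c$-connective if and only if all the spectra
$\Phi^K X$ are. If this holds for some $c$, we call $X$ \emph{bounded
below}. We write $H_*$ for mod~$p$ homology and $X/p$ for the cofiber of
multiplication by $p$.

\begin{definition}
Let $W$ be a spectrum and $k \in \Z \cup \{-\infty\}$. Following
\cite{BBLR14}, a spectrum $Y$ is \emph{$(W,k)$-coconnected} if
$\pi_i F(W,Y) = 0$ for $i \ge k$, and a map is $(W,k)$-coconnected if its
homotopy fiber is. Such spectra are closed under homotopy limits,
extensions and retracts. We call $W$ \emph{$p$-torsion} if
$W[1/p] \simeq *$. In that case $F(W,-)$ inverts $p$-adic equivalences.
\end{definition}

The choices $W = S$ and $W = S^{-1}/p^\infty$ test the homotopy groups
of $Y$ and of $Y^\wedge_p$, respectively. The dual of a finite spectrum
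tests homotopy with coefficients in that spectrum.

\begin{definition}
For a family $\cF$ of subgroups of $G$, let $\tE\cF$ be the cofiber of
$E\cF_+ \to S^0$. Let $\cP = \cP_G$ be the family of proper subgroups.
The \emph{isotropy defect} of $X$, in the terminology of \cite{Ni26b},
is
$$
\Psi^G(X) = F(\tE\cP, X)^G .
$$
For $L \le G$ we define $\Psi^L(X)$ by first restricting to $L$. Thus
$\Psi^1(X)$ is the underlying spectrum, and $\Psi^{C_p}(X)$ is the fiber
of $\Gamma_{C_p}$.

Given a prime $p$, let $\Fr_p(L) = [L,L]L^p$, so that
$\bar L = L/\Fr_p(L)$ is the largest elementary abelian $p$-quotient of
$L$. For a $p$-group, $\Fr_p(L)$ is the Frattini subgroup.
\end{definition}

\begin{theorem} \label{thm-p}
Let $G$ be a $p$-group, $X$ a bounded below $G$-spectrum and $W$ a
$p$-torsion spectrum. The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma_L \colon X^L \to X^{hL}$ is $(W,k)$-coconnected for
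every $L \le G$.
\item[(b)] $\Psi^{\bar L}(\Phi^{\Fr_p(L)} X)$ is $(W,k)$-coconnected for
every nontrivial $L \le G$.
\end{itemize}
Both hold if $(\Phi^K X)^{L/K} \to (\Phi^K X)^{h(L/K)}$ is
$(W,k)$-coconnected for every elementary abelian subquotient $L/K$ of
$G$.
\end{theorem}

When $G$ is cyclic, each $\bar L$ in (b) has order $p$, and (b) is the
coconnectivity hypothesis of \cite[Thm.~2.5]{BBLR14}. For general groups
we complete at an ideal in the Burnside ring $A(G)$.

\begin{definition}
Let $\cF$ be a nonempty family and let $I = I(\cF)$ be the kernel of
$A(G) \to \prod_{K \in \cF} A(K)$. Choose generators $a_i$ of $I$, and
let $K(I)$ be the smash product of the fibers of the maps
$S \to S[1/a_i]$. The $I$-completion of $X$ is $X^\wedge_I = F(K(I),X)$,
see \cite{GM92}. The map $X \to X^\wedge_I$ restricts to an equivalence
on each member of $\cF$, so we obtain
$$
\Gamma_\cF \colon X^\wedge_I \longto F(E\cF_+, X^\wedge_I)
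\simeq F(E\cF_+, X) .
$$
Let $O^p(L)$ be the smallest normal subgroup of $L$ of $p$-power index.
A pair $(L,p)$ is \emph{$\cF$-critical} if $L \notin \cF$ and
$O^p(L) \in \cF$. For $\cF = \{1\}$, the ideal $I$ is the augmentation
ideal $I(G)$, and $(L,p)$ is critical when $L$ is a nontrivial
$p$-group.
\end{definition}

\begin{theorem} \label{thm-fam}
Let $G$ be a finite group, $\cF$ a nonempty family, $X$ a bounded below
$G$-spectrum and $W$ any spectrum. The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma_\cF$ is $(W,k)$-coconnected on $L$-fixed points for
every $L \le G$.
\item[(b)] $\Psi^{\bar L}(\Phi^{\Fr_p(L)} X)^\wedge_p$ is
$(W,k)$-coconnected for every $\cF$-critical pair $(L,p)$.
\end{itemize}
\end{theorem}

The two evident ways to strengthen these theorems both fail.

\begin{proposition} \label{prop-sharp}
In each of the following cases there is a $G$-spectrum $X$ such that
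$(\Phi^K X)^{L/K} \to (\Phi^K X)^{h(L/K)}$ is an equivalence for every
subquotient other than $G/1$, but $\Gamma_G$ is not
$(S^{-1}/p^\infty,k)$-coconnected for any $k$.
\begin{itemize}
\item[(a)] $G = (C_p)^r$ with $r \ge 2$. Here $X$ can be chosen bounded
below, with every $H_*(\Phi^K X)$ of finite type.
\item[(b)] $G = C_{p^2}$. Here $X$ is necessarily unbounded below.
\end{itemize}
\end{proposition}

We turn to classes of spectra for which the elementary abelian defects
can be shown to vanish. Let $N_H^G$ be the norm of \cite{HHR16}. In the
next theorem no form of the Segal conjecture is assumed for $X$.

\begin{theorem} \label{thm-norm}
Let $H \le G$ and let $\cF$ be a nonempty family of subgroups of $G$.
The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma_\cF \colon (N_H^G X)^\wedge_{I(\cF)} \to
F(E\cF_+, N_H^G X)$ is a $G$-equivalence for every bounded below
$H$-spectrum $X$.
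\item[(b)] For every $\cF$-critical pair $(L,p)$ there is a surjection
$L \to C_p$ that is trivial on $L \cap gHg^{-1}$ for all $g \in G$.
\end{itemize}
Moreover, if $H$ is normal of $p$-power index, then
$$
(N_H^G X)^G \longto \bigl((N_H^G X)^H\bigr)^{h(G/H)}
$$
is a $p$-adic equivalence for every bounded below $H$-spectrum $X$.
\end{theorem}

\begin{example}
For $H = 1$, condition (b) holds for every $\cF$. The case $X = S$ is
the completion theorem for families of \cite{AHJM88}, and the case
$\cF = \{1\}$ is \cite[Thm.~1.2]{Ni26b}. For any normal $H$, condition
(b) holds for the family of subgroups of $H$, since $L/(L \cap H)$ is
then a nontrivial $p$-group.

If $G$ is a $p$-group and $H$ is arbitrary, then (b) holds if and only
if $\cF$ contains the normal closure $H'$ of $H$. Indeed, if
$H' \in \cF$ then $L/(L \cap H')$ is nontrivial for $L \notin \cF$.
Otherwise (b) fails for $L = H'$.
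\end{example}

The following is the mod~$p$ form of a notion of Hill \cite[\S4]{Hi22}.

\begin{definition}
Let $\rho_K$ be the real regular representation of $K$. A \emph{regular
slice cell} is a $G$-spectrum $G_+ \wedge_K S^{m\rho_K}$ with $K \le G$
and $m \in \Z$. Its dimension is $m|K|$. Let $\uH$ be the
Eilenberg--Mac\,Lane spectrum of the constant Mackey functor. We call
$X$ \emph{$p$-pure} if there is an equivalence of $\uH$-modules
$$
\uH \wedge X \simeq \uH \wedge Z
$$
with $Z$ a wedge of regular slice cells. We call $Z$ a \emph{model} for
$X$. Free cells are allowed, as are infinitely many cells of each
dimension.
\end{definition}

\begin{theorem} \label{thm-pure}
Let $X$ be a bounded below $G$-spectrum that is $p$-pure for each prime
$p$ dividing $|G|$. Then $X^\wedge_{I(G)} \to F(EG_+,X)$ is a
$G$-equivalence. If $G$ is a $p$-group, then $X^G \to X^{hG}$ is a
$p$-adic equivalence.
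\end{theorem}

\begin{example}
Let $C_2 \le G$ be any subgroup of order two, and let
$X = N_{C_2}^G MU_{\mathbb{R}}$. The Real orientation of
$H\underline{\Z}$ shows that $MU_{\mathbb{R}}$ is pure over
$H\underline{\Z}$, and norms preserve this property \cite[\S4]{Hi22}.
Hence Theorem~\ref{thm-pure} applies to $X$.

If $G$ is a cyclic or generalized quaternion $2$-group, then
$X^G \to X^{hG}$ is an equivalence before completion. For $L \ne 1$, the
spectrum $\Psi^L(X)$ is then a module over $\Phi^L X$, a smash power of
$MO$, so it is already $2$-complete, and Lemma~\ref{lem-assemble}
applies. The cyclic case is the theorem of Carrick \cite{Cr22}.
\end{example}

Our last result concerns spectra that reproduce themselves under
geometric fixed points.

\begin{theorem} \label{thm-cyc}
Let $\bG$ be a torus or $O(2)$, let $X$ be a $\bG$-spectrum and let $W$
be $p$-torsion. Suppose that for each finite $p$-subgroup $K$ of the
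identity component there is an isomorphism
$\alpha \colon \bG \to \bG/K$ such that $\alpha^* \Phi^K X$ and $X$ are
equivalent over each finite $p$-subgroup of $\bG$. If $\Phi^V X$ is
bounded below and $\Gamma_V$ is $(W,k)$-coconnected for each elementary
abelian $p$-subgroup $V \le \bG$, including $V = 1$, then $\Gamma_L$ is
$(W,k)$-coconnected for each finite $p$-subgroup $L \le \bG$.
\end{theorem}

For the circle group and $X = THH(B)$ this recovers
\cite[Thm.~2.8]{BBLR14}. For $O(2)$ and $p = 2$, the setting of real
topological Hochschild homology, it reduces all dihedral $2$-groups to
the subgroups of a Klein four-group.

The proofs of the results above are completed at the end of
Section~\ref{sec-proofs}.

\section{Constructions and proofs} \label{sec-proofs}

\begin{definition}
For $K \lhd G$, let $\cF[K]$ be the family of subgroups that do not
contain $K$. A $G$-spectrum $X$ is \emph{concentrated over $K$} if
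$X \to \tE\cF[K] \wedge X$ is an equivalence. The functor $\Phi^K$
identifies such $G$-spectra with $G/K$-spectra \cite[II.9]{LMS86}.

Choose a maximal chain of families, beginning with the empty one. Each
step $\cF' \subset \cF''$ adds the conjugacy class of one subgroup $L$.
This filters the $G$-sphere with quotients
$E\langle L\rangle = E\cF''_+ \wedge \tE\cF'$. If $N(L)$ is the
normalizer of $L$, then
\begin{equation} \label{eq-layer}
E\langle L\rangle \simeq G_+ \wedge_{N(L)}
\bigl(E(N(L)/L)_+ \wedge \tE\cF[L]\bigr) .
\end{equation}
Indeed, the $N(L)$-spectrum in parentheses is equivalent to
$E\langle L\rangle \wedge \tE\cF[L]$. Since induction agrees with
coinduction, we get a map from left to right. It is an equivalence on
$\Phi^L$ by the double coset formula, and both sides have trivial
geometric fixed points away from the conjugates of $L$.

Let $\bar\rho$ be the reduced real regular representation of $G$, and
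put $T_j X = (S^{-j\bar\rho} \wedge X)_{hG}$. These spectra form a tower
under the maps induced by $S^0 \to S^{\bar\rho}$.
\end{definition}

\begin{lemma} \label{lem-formal}
\leavevmode
\begin{itemize}
\item[(a)] $\Psi^G$ is exact, preserves homotopy limits, and vanishes on
spectra induced from a proper subgroup.
\item[(b)] $\Psi^G(\tE\cF[K] \wedge X) \simeq \Psi^{G/K}(\Phi^K X)$ for
$K \lhd G$.
\item[(c)] $\Psi^G(EG_+ \wedge X) \simeq \holim_j T_j X$.
\item[(d)] $\Psi^G(X)$ has a finite filtration with quotients
$\Psi^{G/K}(E(G/K)_+ \wedge \Phi^K X)$, one for each normal subgroup
$K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), induced spectra are coinduced and $\tE\cP$ is contractible over
each proper subgroup. Part (b) follows from
$(\tE\cP_G)^K \simeq \tE\cP_{G/K}$. Part (c) follows from
$\tE\cP \simeq S^{\infty\bar\rho}$ and the Adams isomorphism
\cite[II.7.1]{LMS86}. For (d), filter $X$ with quotients
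$E\langle K\rangle \wedge X$ and use \eqref{eq-layer}. Apply (a) if $K$
is not normal and (b) if it is.
\end{proof}

\begin{lemma} \label{lem-assemble}
Let $Y$ be a $G$-spectrum.
\begin{itemize}
\item[(a)] $Y^G$ has a finite filtration with quotients
$\Psi^L(Y)^{h(N(L)/L)}$, one for each conjugacy class of subgroups $L$.
\item[(b)] The spectra $Y^L$, for $L \le G$, are all $(W,k)$-coconnected
if and only if the spectra $\Psi^L(Y)$ all are.
\item[(c)] $\Psi^L(F(\tE\cF,Y))$ is trivial for $L \in \cF$, and is
equivalent to $\Psi^L(Y)$ for $L \notin \cF$.
\end{itemize}
\end{lemma}

\begin{proof}
Mapping the filtration of the sphere into $Y$ gives (a), by
\eqref{eq-layer}. Applying (a) to each subgroup proves the ``if'' part
of (b). Conversely, $\Psi^L(Y)$ is the fiber of
$Y^L \to F(E\cP_{L+},Y)^L$, whose target is a homotopy limit of spectra
$Y^K$. For (c), the $L$-space $\tE\cP_L \wedge \tE\cF$ is contractible
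if $L \in \cF$, and is equivalent to $\tE\cP_L$ otherwise.
\end{proof}

For $G = C_{p^2}$, the next result is the $p$-adic Tate orbit lemma
\cite[Lem.~I.2.1]{NS18}.

\begin{proposition} \label{prop-frattini}
Let $G$ be any finite group and $X$ a bounded below $G$-spectrum. Then
$$
\Psi^G(X) \longto \Psi^{\bar G}(\Phi^{\Fr_p(G)} X)
$$
is a $p$-adic equivalence.
\end{proposition}

\begin{proof}
The map is given by Lemma~\ref{lem-formal}(b), and its fiber is
$\Psi^G(E\cF[\Fr_p(G)]_+ \wedge X)$. In the filtration of
Lemma~\ref{lem-formal}(d), only normal subgroups $K$ that do not contain
$\Fr_p(G)$ contribute. For these, $G/K$ is not an elementary abelian
$p$-group, and in particular is nontrivial. After renaming $G/K$ as $G$,
it suffices to prove that $\holim_j T_j(Y/p) \simeq *$ when $G$ is not
an elementary abelian $p$-group and $Y$ is a bounded below spectrum with
$G$-action.

The mod~$p$ Euler class of the complex representation $2\bar\rho$
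restricts to zero on every proper subgroup, hence on every elementary
abelian $p$-subgroup. By Quillen's theorem \cite{Qu71} it is nilpotent.
For an $\F_p[G]$-module $P$, the Thom isomorphism identifies
$\pi_* T_{2j}(HP)$ with a shift of $H_*(G;P)$, and identifies the maps
in the tower with cap product by this class. Thus
$\holim_j T_j(HP) \simeq *$.

The homotopy groups of $Y/p$ are killed by $p^2$, so by exactness the
same vanishing holds for each Postnikov section $\tau_{\le n}(Y/p)$. For
fixed $j$ we have $T_j(Y/p) \simeq \holim_n T_j(\tau_{\le n}(Y/p))$,
since homotopy orbits preserve connectivity. Interchanging the limits
finishes the proof.
\end{proof}

We next consider norms. They are transitive and symmetric monoidal, and
on suspension spectra they are given by indexed smash products of
spaces. For $L \le G$ and $K \lhd G$ there are natural equivalences
\begin{equation} \label{eq-norm}
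\res_L N_H^G X \simeq \bigwedge_{LgH} N_{L_g}^L (\res_{L_g} {}^g X) ,
\qquad
\Phi^K N_H^G X \simeq N_{HK/K}^{G/K} (\Phi^{H \cap K} X) ,
\end{equation}
where $L_g = L \cap gHg^{-1}$ and ${}^g X$ is the conjugate of $X$.
Hence $\Phi^L N_H^G X$ is the smash product of the spectra
$\Phi^{L_g}({}^g X)$, and norms preserve bounded below spectra. If $H$
is normal, the norm of the inflation of a spectrum $B$ is the inflation
of $N_1^{G/H} B$. See \cite{HHR16} and \cite[\S9.2]{BH21} for these
facts. We omit inflation from the notation.

\begin{proposition} \label{prop-norm}
Let $H \lhd G$ have index $p$, and let $X$ be a bounded below
$H$-spectrum. Then $\Psi^G(N_H^G X)/p \simeq *$.
\end{proposition}

\begin{proof}
Since $\Fr_p(G) \le H$, Proposition~\ref{prop-frattini} and
\eqref{eq-norm} let us assume that $G = H \times C$ is elementary
abelian, with $C = C_p$. We use induction on the rank of $H$. For
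$H = 1$, the defect is the fiber of the Tate diagonal
$X \to (X^{\wedge p})^{tC}$. This map is a $p$-completion for every
bounded below $X$ by \cite[Thm.~III.1.7]{NS18}, which extends
\cite[Thm.~5.13]{LR12}. Now let $H \ne 1$, and put
$\Theta(X) = \Psi^G(N_H^G X)/p$.

\emph{Step 1: Reduction to an Eilenberg--Mac\,Lane spectrum.}
For a cofiber sequence $X' \to X \to X''$, the norm of $X$ has a finite
filtration that begins with the norm of $X'$ and has the norm of $X''$
as its last quotient \cite[\S A.3.4]{HHR16}. The intermediate quotients
are indexed by the nonempty proper subsets of $G/H$. Since $G/H$
permutes these freely, the quotients are induced from $H$. Hence
$\Theta$ is exact.

Filter $X$ with quotients $X_K = E\langle K\rangle \wedge X$, for
$K \le H$. The norm of $X_K$ is concentrated over $K$, so
$$
\Theta(X_K) \simeq \Psi^{G/K}(N_{H/K}^{G/K} \Phi^K X_K)/p .
$$
This vanishes for $K \ne 1$ by induction. We may therefore take $X$ to
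be free, and regard it as a spectrum with $H$-action. Since $\Theta(X)$
is $p$-complete and $\Theta(X/p) \simeq \Theta(X)/p$, we may also assume
that $p^2$ kills $\pi_* X$.

Let $X_n$ be the free $H$-spectrum corresponding to $\tau_{\le n} X$. By
\eqref{eq-norm}, the connectivity of $N_H^G X \to N_H^G X_n$ tends to
infinity on all geometric fixed points. Thus
$\Theta(X) \simeq \holim_n \Theta(X_n)$. Every $\Z/p^2[H]$-module has a
finite filtration whose quotients are $\F_p$-vector spaces with trivial
action. It remains to treat $X = EH_+ \wedge B$, where $B$ is the
Eilenberg--Mac\,Lane spectrum of an $\F_p$-vector space.

\emph{Step 2: Passage to a wreath product.}
Let $Q = H^{\times p} \rtimes C$, and embed $G = H \times C$ using the
diagonal of $H$. Consider the $Q$-spectra
$$
Y = (EH)^{\times p}_+ \wedge N_1^C B , \qquad D = F(\tE C, Y) ,
$$
where $N_1^C B$ and $\tE C$ are inflated along $Q \to C$. The spectrum
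$Y$ is bounded below, and for every $H' \le H$ we have
\begin{equation} \label{eq-wreath}
\res_{H' \times C} Y \simeq N_{H'}^{H' \times C}(EH'_+ \wedge B) .
\end{equation}
As $\tE C$ is $\tE\cF$ for the family of subgroups of $H^{\times p}$,
Lemma~\ref{lem-assemble}(c) shows that it suffices to prove
$\Psi^G(D) \simeq *$.

Both $Y$ and $D$ are modules over $N_1^C H\F_p$. Since $D$ is trivial
over $H^{\times p}$, we have $D \simeq \tE C \wedge D$. Hence $D$ is a
module over
$$
\tE C \wedge N_1^C H\F_p \simeq \tE C \wedge H\F_p .
$$
This is an equivalence of ring spectra, because $\Phi^C N_1^C$ is
equivalent to the identity as a symmetric monoidal functor. It follows
that $D^Q$ and all $\Psi^L(D)$ are $H\F_p$-modules, and that the Weyl
groups act on the latter in the category of $H\F_p$-modules. In
particular these spectra are $p$-complete.

The group $H^{\times p}$ acts freely on $(EH)^{\times p}$, so the Adams
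isomorphism gives a $C$-equivalence
$$
Y^{H^{\times p}} \simeq (BH)^{\times p}_+ \wedge N_1^C B
\simeq N_1^C(BH_+ \wedge B) .
$$
By the case $H = 1$ and $p$-completeness,
\begin{equation} \label{eq-DQ}
D^Q \simeq \Psi^C\bigl(N_1^C(BH_+ \wedge B)\bigr) \simeq * .
\end{equation}

\emph{Step 3: Only one conjugacy class contributes to $D^Q$.}
Suppose that $\Psi^L(D)$ is nontrivial, for some $L \le Q$. Then $L$
maps onto $C$ and $\Psi^L(D) \simeq \Psi^L(Y)$. The group $\Fr_p(L)$
lies in $H^{\times p}$, so $\Phi^{\Fr_p(L)} Y \simeq *$ unless
$\Fr_p(L) = 1$. By Proposition~\ref{prop-frattini}, $L$ is elementary
abelian.

Choose $(h_1,\dots,h_p;c) \in L$ with $c$ a generator of $C$. Its $p$-th
power is trivial, so $\sum_i h_i = 0$ in additive notation. Thus
$(h_1,\dots,h_p)$ lies in the image of $1-c$, and the element is
conjugate to $c$. After conjugation, $L$ contains $C$ and lies in its
centralizer $H \times C$. Hence $L = H' \times C$ for some $H' \le H$.
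By \eqref{eq-wreath} and induction, $H' = H$.

Put $U = N_Q(G)/G$. Lemma~\ref{lem-assemble}(a) and \eqref{eq-DQ} now
give $\Psi^G(D)^{hU} \simeq *$. Since $U$ is a $p$-group, $\F_p[U]$ has
a finite filtration with quotients the trivial module $\F_p$. Therefore
$$
\Psi^G(D) \simeq F_{H\F_p}\bigl(H(\F_p[U]), \Psi^G(D)\bigr)^{hU}
$$
has a finite filtration with quotients $\Psi^G(D)^{hU}$, and is trivial.
\end{proof}

We now prepare for Theorem~\ref{thm-pure}. The plan is to show that the
homology of the tower $T_j X$ of a pure spectrum agrees, as a
pro-object, with that of a smash power. This bounds the connectivity of
the defect, and removing cells then makes the bound arbitrarily large.

\begin{lemma} \label{lem-pure}
Restriction to subgroups preserves $p$-purity. If $G$ is a $p$-group,
$K \lhd G$, and $X$ is $p$-pure with model $Z$, then $\Phi^K X$ is
$p$-pure with model $\Phi^K Z$. Every smash power $N_1^G B$ is $p$-pure.
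\end{lemma}

\begin{proof}
Restrictions and geometric fixed points of regular slice cells are
wedges of such cells. For a $p$-group, all proper transfers in
$\underline{\F}_p$ vanish. Hence the connective $G/K$-spectrum
$\Phi^K \uH$ has zeroth homotopy Mackey functor $\underline{\F}_p$.
Extending scalars along the truncation $\Phi^K \uH \to \uH$ proves the
second claim.

For the last claim, write $H\F_p \wedge B \simeq H\F_p \wedge B_0$ as
modules, with $B_0$ a wedge of spheres. Apply $N_1^G$ and extend scalars
along $N_1^G H\F_p \to \uH$. The distributive law expresses $N_1^G B_0$
as a wedge of regular slice cells.
\end{proof}

\begin{definition}
Let $V$ be elementary abelian of order $q = p^r > 1$. We grade
homologically, so that an element $\theta$ of the Steenrod algebra $\A$
lowers degrees by $|\theta|$. The ring $\cO = H^{-*}(BV)$ is
$\F_2[t_1,\dots,t_r]$ for $p = 2$, and is
$\F_p[t_1,\dots,t_r] \otimes E(u_1,\dots,u_r)$ with $t_i = \beta u_i$
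for odd $p$. The Euler class $e$ of $\bar\rho$ has degree $1-q$, and is
a product of nonzero linear forms in the $t_i$. Put
$\Lambda = \cO[e^{-1}]$. By the Cartan formula, $e^m \cO$ is an
$\A$-submodule of $\Lambda$ for every $m \in \Z$.

Let $M$ be a bounded below $\A$-module, and give $\Lambda \otimes M$ the
diagonal action. A \emph{frame} for $M$ is a degree-preserving
$\F_p$-linear map $\sigma \colon M \to \Lambda \otimes M$ such that
$\sigma(y) \equiv 1 \otimes y$ modulo $\Lambda \otimes M_{<m}$ for
$y \in M_m$, and such that
$$
\cL(M) = \bigoplus_m e^{-m} \cO \cdot \sigma(M_m)
$$
is an $\A$-submodule of $\Lambda \otimes M$.
\end{definition}

\begin{lemma} \label{lem-milnor}
Let $f \in \Lambda$ have degree $d > 0$. If $\theta f \in e^d \cO$ for
all $\theta \in \A$ of positive degree, then $f = 0$.
\end{lemma}

\begin{proof}
The module $e^d \cO$ lies in degrees $\le d - dq$, so $\theta f = 0$ for
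$0 < |\theta| < dq$. We use the Milnor basis of $\A$, and the fact that
the Moore determinant $\det(t_i^{p^j})$ is nonzero when $j$ runs through
$r$ consecutive nonnegative integers.

For odd $p$ and $0 \le j < r$, the primitive $Q_j$ has degree
$2p^j - 1 < q$ and acts as $\sum_i t_i^{p^j} \partial/\partial u_i$.
Hence all $\partial f/\partial u_i$ vanish. For every $p$ we thus have
$f \in \F_p[t_1,\dots,t_r][e^{-1}]$.

Suppose that $f \ne 0$, and write $f = g^{p^a}$ in this ring with $a$
maximal. Then $\epsilon p^a \le d$, where $\epsilon \in \{1,2\}$ is the
cohomological degree of $t_i$. Since $g$ is not a $p$-th power, some
$\partial g/\partial t_i$ is nonzero. Therefore
$g_j = \sum_i t_i^{p^j} \partial g/\partial t_i$ is nonzero for some
$1 \le j \le r$. The Milnor coaction is multiplicative and sends $t_i$
to $\sum_j t_i^{p^j} \otimes \xi_j$. So the operation dual to
$\xi_j^{p^a}$ sends $f$ to $g_j^{p^a} \ne 0$. Its degree is
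$\epsilon p^a (p^j - 1) < dq$, a contradiction.
\end{proof}

\begin{lemma} \label{lem-rigid}
Let $M$ and $M'$ have frames $\sigma$ and $\sigma'$. Every
degree-preserving $\A$-linear map $\phi \colon M \to M'$ satisfies
$(1 \otimes \phi)\sigma = \sigma'\phi$. In particular, frames are
unique.
\end{lemma}

\begin{proof}
The $\Lambda$-linear extension of $\sigma$ is an automorphism of
$\Lambda \otimes M$ that induces the identity on the quotients of the
filtration by the $\Lambda \otimes M_{\le l}$. Hence
$\cL(M) \cap (\Lambda \otimes M_{\le l})$ consists of the summands of
$\cL(M)$ of index at most $l$, and its image in $\Lambda \otimes M_l$ is
$e^{-l}\cO \otimes M_l$. The same holds for $M'$.

Assume inductively that the formula holds in degrees below $m$. For
$y \in M_m$ put
$$
z = (1 \otimes \phi)\sigma(y) - \sigma'\phi(y)
\in \Lambda \otimes M'_{<m} .
$$
If $|\theta| > 0$, then $\theta\sigma(y)$ lies in
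$e^m \cL(M) \cap (\Lambda \otimes M_{<m})$. By induction,
$1 \otimes \phi$ maps this intersection into $e^m \cL(M')$. The latter
also contains $\theta\sigma'\phi(y)$, so $\theta z \in e^m \cL(M')$.

If $z \ne 0$, choose $l < m$ minimal with
$z \in \Lambda \otimes M'_{\le l}$. On the quotient
$\Lambda \otimes M'_l$, the algebra $\A$ acts through $\Lambda$ alone.
In a basis of $M'_l$, the image of $z$ has a nonzero coefficient $f$ of
degree $m - l$, and $\theta f \in e^{m-l}\cO$ whenever $|\theta| > 0$.
This contradicts Lemma~\ref{lem-milnor}.
\end{proof}

For a module $M$ that admits a frame, define a tower of $\A$-modules by
\begin{equation} \label{eq-R}
R_j(M) = H_*(T_j S) \otimes_\cO \cL(M)
\cong \bigoplus_m \Sigma^{(q-1)m} H_*(T_j S) \otimes M_m .
\end{equation}
Here $\cO$ acts by cap product, and the isomorphism is one of graded
vector spaces. By Lemma~\ref{lem-rigid}, $R_j$ is a functor and the
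isomorphism is natural. Hence $R_j$ preserves short exact sequences and
uniformly bounded below direct sums of such modules.

\begin{lemma} \label{lem-tower}
Let $X$ be a bounded below $p$-pure $V$-spectrum. Then
$M = H_*(\Phi^V X)$ admits a frame, and there is an injection of towers
of $\A$-modules $R_j(M) \to H_*(T_j X)$ whose cokernel has zero
structure maps.
\end{lemma}

\begin{proof}
Let $b = F(EV_+, H\F_p)$ and $b_*(X) = \pi_*^V(b \wedge X)$. The
self-maps of $H\F_p$ give a natural action of $\A$ that satisfies the
Cartan formula for external products. We have $b_*(S) = \cO$ and
$\A$-linear identifications
$$
b_*(X)[e^{-1}] = \pi_*(\Phi^V b \wedge \Phi^V X) = \Lambda \otimes M ,
\qquad
b_*(EV_+ \wedge S^{-j\bar\rho} \wedge X) = H_*(T_j X) .
$$

Write a model for $X$ as $Z' \vee Z''$, where
$Z' = \bigvee_\alpha S^{m_\alpha \rho_V}$ and $Z''$ consists of cells
induced from proper subgroups. Extending scalars along $\uH \to b$ gives
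$b \wedge X \simeq b \wedge (Z' \vee Z'')$. The class $e$ kills
$b_*(Z'')$, while $b_*(Z')$ is free over $\cO$ on Thom classes. After
inverting $e$, these classes become $e^{-m_\alpha} \otimes \iota_\alpha$,
where $\iota_\alpha$ generates the homology of
$\Phi^V S^{m_\alpha\rho_V} = S^{m_\alpha}$.

The resulting isomorphism
$\Lambda \otimes H_*(\Phi^V Z') \cong \Lambda \otimes M$ is extended
from an isomorphism over $\pi_* \Phi^V \uH$. This ring is nonnegatively
graded, with $\F_p$ in degree zero. Hence $1 \otimes \iota_\alpha$ maps
to an element congruent to $1 \otimes y_\alpha$ modulo
$\Lambda \otimes M_{<m_\alpha}$, where the $y_\alpha$ form a basis of
$M$. Define $\sigma(y_\alpha)$ to be that element. Then $\cL(M)$ is the
image of $b_*(X) \to \Lambda \otimes M$, so it is an $\A$-submodule and
$\sigma$ is a frame.

Multiplication by $e$ is surjective on $H_*(T_j S)$, which is dual to a
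free $\cO$-module of rank one. Therefore
$H_*(T_j S) \otimes_\cO b_*(Z'') = 0$, and the external product gives an
$\A$-linear map of towers
$$
R_j(M) = H_*(T_j S) \otimes_\cO b_*(X) \longto H_*(T_j X) .
$$
The external product is natural for $b$-module maps. Additively, it is
therefore an isomorphism onto the summand $H_*(T_j Z')$, by the Thom
isomorphism. The cokernel is $H_*(T_j Z'')$. Its structure maps vanish
because $S^0 \to S^{\bar\rho}$ is null over each proper subgroup.
\end{proof}

Taking $X = N_1^V B$ shows that $H_*(B)$ admits a frame for every
bounded below spectrum $B$. We identify bounded below $\A$-modules, in
our grading, with $\A_*$-comodules, and abbreviate
$\Ext_{\A_*}^{s,t}(\F_p,M)$ to $\Ext^{s,t}(M)$. A tower of groups is
\emph{pro-zero} if each term receives the zero map from some later term.
Such towers are closed under subobjects, quotients and extensions.

\begin{proposition} \label{prop-conn}
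Let $X$ be a bounded below $p$-pure $V$-spectrum, with $H_*(\Phi^V X)$
concentrated in degrees $\ge c$. Then $\Psi^V(X)/p$ is
$(c-r-1)$-connective.
\end{proposition}

\begin{proof}
We first claim that, if $B$ is bounded below with homology in degrees
$\ge c$, then
\begin{equation} \label{eq-prozero}
\{\Ext^{s,t}(R_j(H_* B))\}_j \text{ is pro-zero for } t - s < c - r .
\end{equation}

Let $B = \Sigma^m H\F_p$ with $m \ge c$. The colimit of the cohomology
groups of $T_j(N_1^V B)$ is $J = H^*((N_1^V B)_{hV})[e^{-1}]$. A Sylow
$p$-subgroup $U$ of $GL_r(\F_p)$ acts $\A$-linearly on $J$. By
\cite[Props.~4.5, 4.8]{BR23}, $J$ is free over $\F_p[U]$, and $J^U$ is
the $r$-fold desuspended Singer construction on $H^*(B)$. By
\cite{AGM85}, the latter has the same groups $\Tor^\A(\F_p,-)$ as
$\Sigma^{-r} H^*(B) = \Sigma^{m-r}\A$, graded cohomologically. Applying
the exact functor $\Hom_U(-,J)$ to a composition series of $\F_p[U]$
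filters $J$ by $\A$-submodules with quotients $J^U$. Thus
$\Tor^\A_{s,t}(\F_p,J) = 0$ unless $(s,t) = (0,m-r)$. This Tor group is
the colimit of the duals of the finite groups
$\Ext^{s,t}(H_*(T_j N_1^V B))$. Those groups therefore form a pro-zero
tower in all other bidegrees, and Lemma~\ref{lem-tower} gives
\eqref{eq-prozero}.

Next let $B$ be any wedge of spectra $\Sigma^m H\F_p$ with $m \ge c$.
Both $R_j$ and $\Ext^{s,t}$ preserve the direct sum. For fixed $j$ and
$t$, only finitely many values of $m$ contribute, by \eqref{eq-R}. So
\eqref{eq-prozero} holds in this case too.

For general $B$, let $B'$ be the cofiber of $B \to H\F_p \wedge B$. Its
homology lies in degrees $\ge c+1$. The short exact sequence in homology
gives exact sequences
$$
\Ext^{s-1,t}(R_j(H_* B')) \longto \Ext^{s,t}(R_j(H_* B))
\longto \Ext^{s,t}(R_j(H_*(H\F_p \wedge B))) ,
$$
and \eqref{eq-prozero} follows by induction on $s$.

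Take $B = \Phi^V X$. By Lemma~\ref{lem-tower}, the towers
$\Ext^{s,t}(H_*(T_j X))$ are pro-zero for $t - s < c - r$. Hence so are
the towers $\Ext^{s,t}(H_*(T_j X/p))$. Each $T_j X/p$ is bounded below
and $p$-complete, so it is $H\F_p$-nilpotent complete
\cite[Thm.~6.6]{Bo79}. Its homology is free over the exterior algebra on
the Bockstein. By Adams' vanishing theorem \cite{Ad66}, its Adams
$E_2$-term therefore has only finitely many nonzero groups in each stem.
(No finite type hypothesis is needed: pass to the colimit over finite
subcomodules of $H_*(T_j X)$.) The Adams filtration of
$\pi_n(T_j X/p)$ is thus finite for each $j$ and $n$.

For $n < c - r$, the quotient of the tower $\pi_n(T_j X/p)$ by any fixed
stage of the Adams filtration is pro-zero. Given $j$, choose a stage
that vanishes in the $j$-th term. This shows that the tower itself is
pro-zero. By the Milnor sequence and Lemma~\ref{lem-formal}(c),
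$\Psi^V(EV_+ \wedge X)/p$ is $(c-r-1)$-connective.

By Lemma~\ref{lem-pure}, the same argument applies to the $V/K$-spectrum
$\Phi^K X$ for each $K < V$. For $K = V$, the spectrum $\Phi^V X/p$ is
$c$-connective by the Hurewicz theorem. Now use
Lemma~\ref{lem-formal}(d).
\end{proof}

\begin{proposition} \label{prop-pure}
If $X$ is a bounded below $p$-pure $V$-spectrum, then
$\Psi^V(X)/p \simeq *$.
\end{proposition}

\begin{proof}
Since $H_*(X)$ is bounded below, all cells of a model $Z$ have dimension
$\ge n$, for some $n$. By Lemma~\ref{lem-pure}, $H_*(\Phi^L X)$ lies in
degrees $\ge n/|L|$ for each $L \le V$. In view of
Proposition~\ref{prop-conn}, it suffices to show that $n$ can be
increased without changing $\Psi^V(X)/p$.

We may replace $X$ by its $p$-completion. Let
$V_+ \wedge_K S^{m\rho_K}$ be a cell of $Z$ with $m|K| = n$, and
consider the $K$-spectrum $Y = S^{-m\rho_K} \wedge X$. The homology
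bound and the Hurewicz theorem show that $\Phi^L Y/p$ is connective for
all $L \le K$. Thus $Y/p$ is connective, and so is the $p$-complete
spectrum $Y$. The fiber of $S \to \uH$ is connective, so
$\pi_0^K(Y) \to \pi_0^K(\uH \wedge Y)$ is surjective.

Let $Z_n$ be the wedge of the $n$-dimensional cells of $Z$. By this
surjectivity there is a map $Z_n \to X$ that induces the inclusion
$\uH \wedge Z_n \to \uH \wedge Z$. Its cofiber $X'$ is bounded below and
$p$-pure, with a model whose cells have dimension $> n$. The spectrum
$Z_n$ is a finite wedge of spectra induced from proper subgroups and at
most one spectrum $\bigvee_\alpha S^{m\rho_V}$, with $m$ fixed. The
latter is a retract of $N_1^V(\bigvee_\alpha S^m)$.
Lemma~\ref{lem-formal}(a), Proposition~\ref{prop-norm} and transitivity
of norms give $\Psi^V(Z_n)/p \simeq *$. Hence
$\Psi^V(X)/p \simeq \Psi^V(X')/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-p}]
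The fiber of $\Gamma_L$ is $F(\tE G,X)^L$. By
Lemma~\ref{lem-assemble}(b,c), condition (a) holds if and only if
$\Psi^L(X)$ is $(W,k)$-coconnected for all $L \ne 1$. This is equivalent
to (b) by Proposition~\ref{prop-frattini}. For the last assertion, apply
Lemma~\ref{lem-assemble}(b,c) in the same way to the $\bar L$-spectrum
$\Phi^{\Fr_p(L)} X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fam}]
The fiber of $\Gamma_\cF$ is $D = F(\tE\cF, X^\wedge_I)$, and
$\Psi^L(D) \simeq *$ for $L \in \cF$. Let $L \notin \cF$, and let
$\phi^L \colon A(G) \to \Z$ count $L$-fixed points. An element
$a \in A(G)$ acts on $\tE\cP_L$ as the integer $\phi^L(a)$. Hence
$$
\Psi^L(D) \simeq F(\tE\cP_L \wedge K(I), X)^L
$$
is the completion of $\Psi^L(X)$ at the ideal $\phi^L(I) \subset \Z$.

We have $I = \bigcap_{K \in \cF} \ker \phi^K$, so a prime ideal contains
$I$ if and only if it contains one of these kernels. By Dress
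\cite{Dr69}, $\ker\phi^K \subset \ker\phi^L$ if and only if $K$ and $L$
are conjugate, and $\ker\phi^K \subset (\phi^L)^{-1}(p\Z)$ if and only
if $O^p(K)$ and $O^p(L)$ are conjugate. Thus $\phi^L(I)$ is nonzero, and
is contained in $p\Z$ exactly when $O^p(L) \in \cF$. Consequently
$$
\Psi^L(D) \simeq \prod_{p \,:\, O^p(L) \in \cF} \Psi^L(X)^\wedge_p .
$$
The theorem follows from Lemma~\ref{lem-assemble}(b) and
Proposition~\ref{prop-frattini}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
(a) We use a standard module from the theory of shifted cyclic
subgroups, going back to Dade \cite{Da78}. Let $g_1,\dots,g_r$ generate
$G$, let $\alpha_1,\dots,\alpha_r$ be a basis of $\kappa = \F_{p^r}$
over $\F_p$, and put
$$
u = \sum_i \alpha_i (g_i - 1) , \qquad P = \kappa[G]/(u) .
$$
The augmentation ideal modulo its square is $\kappa \otimes G$. For a
maximal subgroup $L$, the class of $u$ does not lie in
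$\kappa \otimes L$. Hence $\kappa[G] = \kappa[L][u]/(u^p)$, and $P$ is
free over every proper subgroup. The norm element of $G$ spans the socle
of $\kappa[G]$, so it lies in $(u)$ and kills $P$. Thus $P$ is not free
over $\F_p[G]$, and $\widehat H^n(G;P) \ne 0$ for all $n$ by
\cite[VI.8.5]{Br82}.

Let $X = EG_+ \wedge HP$. Then $\Phi^K X \simeq *$ for $K \ne 1$, and
the fiber of $\Gamma_L$ is $\Sigma^{-1}(HP)^{tL}$. This is trivial for
$L < G$. For $L = G$ it is $p$-complete, with nonzero homotopy in every
degree.

(b) Let $E$ be a Lubin--Tate spectrum of height two with finite residue
field $\kappa$. Put $Y = F(EG_+, E/p)$ and $X = E\cP_+ \wedge Y$. The
homotopy of $Y^G$ is even and $2$-periodic, and in degree zero is the
one-dimensional local ring
$$
R = \kappa[[u_1,x]]/([p^2](x)) .
$$
Here $x$ and $y = [p](x)$ are the Euler classes of a faithful character
$\lambda$ and of $\lambda^p$. We have $\tE G = S^{\infty\lambda}$ and
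$\tE\cP = S^{\infty\lambda^p}$.

First, $\Psi^{C_p}(X) \simeq \Psi^{C_p}(Y) \simeq *$. Next, the homotopy
groups of $(\tE G \wedge X)^G$ are the kernel and cokernel of
$R[1/x] \to R[1/(xy)]$. Since $R[1/x]$ is Artinian, a fixed power of $y$
kills them. The spectrum
$\Psi^{G/C_p}(\Phi^{C_p} X) \simeq \Psi^G(\tE G \wedge X)$ is the
homotopy limit of $(\tE G \wedge X)^G$ along multiplication by $y$, so
it is trivial.

Finally, $\Psi^G(Y) \simeq *$, so the fiber of $\Gamma_G$ is
$\Psi^G(X) \simeq \Sigma^{-1} \Phi^G Y$. Its homotopy is the
$\F_p$-vector space $R[1/y]$ in each odd degree, and zero otherwise. The
$p$-divisible group of $E$ has \'etale height one over $\kappa((u_1))$,
so it has geometric points of exact order $p^2$ there. Hence
$R[1/y] \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-norm}]
By Theorem~\ref{thm-fam} with $(W,k) = (S,-\infty)$ and
Proposition~\ref{prop-frattini}, condition (a) says that
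$\Psi^L(N_H^G X)/p \simeq *$ for all critical $(L,p)$ and all bounded
below $X$.

Suppose that a surjection $L \to C_p$ has kernel $L'$ containing every
$L_g = L \cap gHg^{-1}$. By \eqref{eq-norm} and transitivity,
$\res_L N_H^G X \simeq N_{L'}^L X'$ for a bounded below $L'$-spectrum
$X'$. Proposition~\ref{prop-norm} gives the required vanishing. This
proves that (b) implies (a). If $H$ is normal of $p$-power index, such a
surjection exists for each $L \not\le H$, and the last assertion follows
from Lemma~\ref{lem-assemble}.

Conversely, suppose that there is no such surjection for the critical
pair $(L,p)$. Let $K \lhd L$ be generated by all the $L_g$, so that
$\Fr_p(L/K) = L/K$. Take
$$
X = \bigvee_{H' \le H} H_+ \wedge_{H'} \tE\cP_{H'} .
$$
For each $g$, the $L_g$-spectrum $\tE\cP_{L_g}$ is a retract of
$\res_{L_g} {}^g X$. Hence $Z = \bigwedge_{LgH} N_{L_g}^L \tE\cP_{L_g}$
is a retract of $\res_L N_H^G X$. It is the suspension spectrum of an
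$L$-space whose fixed points are $S^0$ at subgroups containing $K$, and
are contractible at all others. Thus $Z \simeq \tE\cF[K]$ and
$\Psi^L(Z) \simeq \Psi^{L/K}(S)$. By Proposition~\ref{prop-frattini},
this is $p$-adically equivalent to $S$. So (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pure}]
Let $L$ be a nontrivial $p$-subgroup of $G$. Then $\bar L \ne 1$, and
$\Phi^{\Fr_p(L)} X$ is a bounded below $p$-pure $\bar L$-spectrum by
Lemma~\ref{lem-pure}. Its defect is $p$-adically trivial by
Proposition~\ref{prop-pure}. Apply Theorem~\ref{thm-fam} with
$\cF = \{1\}$ and $W = S$, and Theorem~\ref{thm-p} with
$W = S^{-1}/p^\infty$, in both cases with $k = -\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cyc}]
Let $L \le \bG$ be a nontrivial finite $p$-group. Then $K = \Fr_p(L)$
lies in the identity component, and $V = \alpha^{-1}(L/K)$ is a
nontrivial elementary abelian $p$-subgroup of $\bG$. By hypothesis,
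$\Phi^L X \simeq \Phi^V X$ is bounded below. Moreover,
$\Psi^{\bar L}(\Phi^K X) \simeq \Psi^V(X)$ is $(W,k)$-coconnected by
Lemma~\ref{lem-assemble}(b,c). Theorem~\ref{thm-p} therefore applies to
every finite $p$-subgroup of $\bG$.
\end{proof}

\end{document}
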